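# Coloring Map Graphs within an Additive Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Four Color Theorem, a planar graph can be colored in polynomial time with at most one color more than the optimum. To our knowledge, nothing comparable was known for map graphs, in which any number of regions may meet at a point. If at most $k$ regions meet at a point, the known bounds only place the chromatic number between $k$ and about $3k/2$. Squares of planar graphs are in the same position.

We prove a decomposition lemma for both classes. Such a graph $G$ is the line graph of a sparse multigraph $M$, up to boundedly many extra constraints at each vertex of $M$. We then show that all these constraints can be met at a constant total cost:
$$\chi'(M)\le\chi(G)\le\chi'(M)+O(1).$$
With the Goldberg–Seymour theorem this gives $\chi(G)\le\chi_f(G)+12000$, where $\chi_f$ is the fractional chromatic number. It also gives a polynomial-time algorithm that exceeds the optimum by at most $12000$ colors. Since exact coloring is NP-hard, this is best possible up to the value of the constant. The results extend to every fixed surface and to squares of $K_{3,h}$-minor-free graphs.

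## 1 Introduction

This paper shows that the chromatic number of a map graph is determined, up to an absolute additive constant, by an edge-coloring problem that can be read off the map. Map graphs were introduced by Chen, Grigni and Papadimitriou [7]. Their vertices are regions of the plane with disjoint interiors, and two regions are adjacent when they share at least one point. The class contains all planar graphs and all complete graphs.

A central question about the class, emphasized by Fomin, Lokshtanov, Panolan, Saurabh and Zehavi [10], is which algorithmic results for planar graphs survive the presence of large cliques. They obtain subexponential parameterized algorithms for hitting, packing and finding cycles. Approximation schemes are known for independent set, domination and several deletion problems [6, 8, 11].

Coloring is missing from this list. Planar graphs can be four-colored in polynomial time [19], which is within one color of the optimum, and exact coloring is NP-hard [12]. Coloring map graphs is the dual form of the *cyclic coloring* problem of Ore and Plummer [18]. Suppose that at most $k$ regions meet at a point. Borodin [3] conjectured that $\lfloor 3k/2\rfloor$ colors suffice. Sanders and Zhao [20] proved the bound $\lceil 5k/3\rceil$, and Amini, Esperet and van den Heuvel [2] proved $(3/2+o(1))k$.

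A parallel line of work concerns *distance-2 coloring*, that is, coloring the square of a planar graph of maximum degree $\Delta$. Wegner [23] conjectured that $\lfloor3\Delta/2\rfloor+1$ colors suffice for $\Delta\ge8$. Bounds with leading coefficients $9/5$ and $5/3$ appear in [1, 17]. Havet, van den Heuvel, McDiarmid and Reed [13] proved $(3/2+o(1))\Delta$, even for list coloring and for $K_{3,h}$-minor-free graphs. A recent preprint [24] proves Wegner's bound for all sufficiently large $\Delta$.

All of these are worst-case bounds. The chromatic number of a particular graph may be as small as $k$ or $\Delta+1$, so even the sharp bounds guarantee only an approximation ratio of $3/2$. We ask how many colors a *given* graph needs. Line graphs of planar multigraphs are map graphs, so any answer must cover edge coloring of planar multigraphs. We show that, up to a constant, edge coloring of multigraphs is the only difficulty.

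### Our results and methods

**Our results.** We consider the following problem. As in [10], a map graph is supplied with a bipartite representation (see Section 2).

> **Chromatic Number**
> **Input:** A map graph $G$ with a corresponding planar bipartite graph $B$, or the square $G$ of a given planar graph $B$.
> **Task:** Properly color $G$ with as few colors as possible.

**Theorem 1.1.** *Every map graph, and every square of a planar graph, satisfies*
$$\chi(G)\le\chi_f(G)+12000 .$$
*A coloring with at most this many colors can be computed in polynomial time.*

Since $\chi_f\le\chi$, the algorithm has additive error at most $12000$. We are not aware of an earlier polynomial-time algorithm with asymptotic ratio below $3/2$ for either class. The theorem follows from a black-box reduction to edge coloring (Theorem 5.1), which holds whenever $B$ excludes $K_{3,h}$ as a minor. Table 1 summarizes the consequences.

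| | Our results | Previous work |
|---|---|---|
| Map graphs | $\chi_f+12000$ [Thm 1.1] | $(3/2+o(1))k$ [2] |
| Squares of planar graphs | $\chi_f+12000$ [Thm 1.1] | $\lfloor3\Delta/2\rfloor+1$ for large $\Delta$ [24] |
| Squares of $K_{3,h}$-minor-free graphs | $\chi_f+O(h^4)$ [Thm 5.2] | $(3/2+o(1))\Delta$ [13] |
| All three, by clique number | $5\omega/4+O(1)$ [Cor 5.3] | $(3/2+o(1))\omega$ [2, 13] |

*Table 1: Upper bounds on the number of colors, for fixed $h$. The coefficient $5/4$ is optimal.*

Our bounds do not recover the exact additive term in Wegner's conjecture, and they do not apply to list coloring.

**Methods.** The idea of treating a vertex that lies in two large cliques as an edge of a multigraph comes from [13] and [2]. Those papers apply it to a part of a minimal counterexample and extend a coloring of the rest with Kahn's theorem [15]. We instead build one multigraph $M$ for the whole input, and we use no probabilistic argument.

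First, we order $B$ so that its strong coloring numbers [16] are bounded, using a theorem of van den Heuvel et al. [14]. Each vertex of $G$ becomes an edge of $M$ joining the two earliest cliques that contain it. Adjacencies of $G$ that $M$ fails to capture have a simple form: the edges at a vertex $v$ of $M$ must avoid the colors of boundedly many edges that lie entirely before $v$.

Second, we repair an arbitrary edge coloring of $M$ in one sweep along the order. Moving every offending edge to a new color is too expensive, because many offending edges can share an end. Each vertex therefore keeps a constant-size stock of unused colors and trades with it. The main point is a rule for choosing from the stock which guarantees that a usable color always remains.

Section 2 fixes notation and states the results we cite. Section 3 gives the decomposition, and Section 4 the repair procedure. Section 5 combines them.

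## 2 Preliminaries

**Standard graph notations.** Graphs are finite and simple. Multigraphs may have parallel edges but no loops. We write $N_B[p]$ for the closed neighborhood of $p$ in $B$, and $\omega$ for the clique number. The fractional chromatic number $\chi_f(G)$ is the least total weight of a nonnegative weighting of independent sets that covers each vertex with weight at least one. The square of $B$ joins any two vertices at distance one or two in $B$.

**Edge colorings.** For a multigraph $M$, let $\chi'(M)$ be its chromatic index and $\Delta(M)$ its maximum degree. Let
$$\Gamma(M)=\max\Big\{\frac{2|E(M[W])|}{|W|-1}: W\subseteq V(M),\ |W|\ge3 \text{ odd}\Big\},$$
with $\Gamma(M)=0$ if there is no such $W$. The following is the Goldberg–Seymour theorem. The bound is due to Chen, Jing and Zang [5], and the algorithm to Chen, Hao, Yu and Zang [4].

**Proposition 2.1** ([4, 5]). *Every multigraph $M$ has a proper edge coloring with $\max\{\Delta(M)+1,\lceil\Gamma(M)\rceil\}$ colors, and one can be found in polynomial time.*

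**Vertex orders.** Let $\prec$ be a linear order on the vertices of a graph or multigraph $B$. A walk starting at $v$ is an *upper walk* if each of its vertices, except possibly the last, is $\succeq v$. When we list the vertices of a walk, equal consecutive entries are merged. Define
$$R^B_r(v)=\{z\prec v:\ \text{some upper walk of length at most } r \text{ leads from } v \text{ to } z\}.$$
This is the set of vertices other than $v$ that are strongly $r$-reachable from $v$, in the terminology of [14, 16].

**Proposition 2.2** ([14]). *Let $r\ge1$. Every planar graph $B$ has an order with $|R^B_r(v)|\le5r$ for all $v$. Every $K_{3,h}$-minor-free graph $B$ has an order with $|R^B_r(v)|\le2h(2r+1)$ for all $v$.*

The second statement is the bound of [14] for an excluded minor $H$, applied with $H=K_{3,h}$ and $H-x=K_{2,h}$. The proofs in [14] build these orders from shortest paths and breadth-first search trees, in polynomial time.

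**Planar graphs and map graphs.** A graph $G$ is a map graph if and only if there is a planar bipartite graph $B$ with sides $V(G)$ and $S$ such that two vertices of $G$ are adjacent exactly when they have a common neighbor in $S$ [7]. We say that $B$ *corresponds* to $G$. The next definition, a variant of the $\Sigma$-systems of [2], covers map graphs and squares together.

**Definition 2.3.** A *clique system* on a graph $B$ consists of a set $V\subseteq V(B)$ and sets $C_p\subseteq N_B[p]\cap V$ for $p\in V(B)$, such that $x\in C_x$ for all $x\in V$. Its *width* is $k=\max_p|C_p|$. Its *conflict graph* $G$ has vertex set $V$. Distinct $x,y\in V$ are adjacent in $G$ if $xy\in E(B)$, or if $x,y\in C_p$ for some $p$.

Take $C_p=N_B[p]\cap V$. With $V=V(B)$, the conflict graph is the square of $B$. With $B$ planar and bipartite and $V$ one of its sides, it is the map graph to which $B$ corresponds. Graphs on any fixed surface exclude $K_{3,h}$ as a minor for some $h$, so maps on surfaces are covered as well.

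## 3 Line Graph Decomposition of Map Graphs

In this section we construct the multigraph $M$ and describe the adjacencies of $G$ that its line graph misses.

> Throughout the section, $h\ge3$, $B$ is a $K_{3,h}$-minor-free graph carrying a clique system, and $G$ is the conflict graph. We fix an order $\prec$ from Proposition 2.2 with $r=4$, so that $|R^B_4(v)|\le w$ for all $v$. The constants are
> $$w=18h,\qquad g=w+1+3(h-1)\tbinom w2 .$$
> If $B$ is planar, we take $w=20$ and $g=135$ instead.

Let $V_0$ be the set of those $x\in V$ that lie in no $C_p$ with $p\prec x$. Put $V_1=V\setminus V_0$.

**Definition 3.1.** For $x\in V_1$, let $a(x)\prec b(x)$ be the two earliest vertices $p$ with $x\in C_p$. The multigraph $M$ has vertex set $V(B)$ and edge set $V_1$, where the edge $x$ joins $a(x)$ and $b(x)$.

These two vertices exist, because $x$ lies in $C_x$ and in some earlier set. We will use three immediate facts about $x\in V_1$:

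- Both ends of $x$ belong to $N_B[x]$.
- We have $b(x)\preceq x$.
- If $x\in C_p$ and $p$ is not an end of $x$, then $p\succ b(x)$.

**Observation 3.2.** *The edges of $M$ at a vertex $p$ all belong to $C_p$. Hence the line graph of $M$ is a subgraph of $G$, and $\chi'(M)\le\chi(G)$.*

The vertices left out of $M$ are easy to color.

**Lemma 3.3.** *Greedy coloring along $\prec$ uses at most $w+1$ colors on $G[V_0]$.*

*Proof.* Let $x\in V_0$, and let $y\prec x$ be adjacent to $x$ in $G$. Either $xy\in E(B)$, or $x,y\in C_p$ for some $p$, and then $p\succeq x$. Thus $x,y$ or $x,p,y$ is an upper walk. So $y\in R^B_4(x)$, and there are at most $w$ such $y$. ∎

Next we check that the order is also good for $M$.

**Lemma 3.4.** *For every vertex $u$ we have $|R^M_2(u)|\le w$.*

*Proof.* We show that $R^M_2(u)\subseteq R^B_4(u)$. Let $u'\in R_2^M(u)$.

If an edge $x$ of $M$ joins $u'$ and $u$, then $x\succeq b(x)=u$. So $u,x,u'$ is an upper walk in $B$.

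Otherwise there are a vertex $p\succ u$, an edge $x$ joining $u$ and $p$, and an edge $x'$ joining $u'$ and $p$. Then $b(x)=b(x')=p$, so $x,x'\succeq p$. Hence $u,x,p,x',u'$ is an upper walk in $B$ of length at most four. ∎

We now attach to each vertex of $M$ the edges whose colors it must avoid.

**Definition 3.5.** For $v\in V(B)$, let $P(v)$ be the set of those $y\in V_1$ such that $b(y)\prec v$ and some upper walk in $B$ of length at most three leads from $v$ to $y$.

**Lemma 3.6.** *Let $x,y\in V_1$ be adjacent in $G$ and have no common end in $M$. Name them so that $b(y)\prec b(x)$. Then $y\in P(a(x))\cup P(b(x))$.*

*Proof.* If $xy\in E(B)$, the upper walk $b(x),x,y$ shows that $y\in P(b(x))$. Otherwise $x,y\in C_p$ for some $p$.

Suppose that $p$ is not an end of $x$. Then $p\succ b(x)$, and the upper walk $b(x),x,p,y$ shows that $y\in P(b(x))$.

Suppose that $p$ is an end of $x$. Then it is not an end of $y$, so $p\succ b(y)$. The upper walk $p,y$ shows that $y\in P(p)$. ∎

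The last lemma of the section explains why two ends per edge are enough. A third large set of attachments would create a $K_{3,h}$ minor.

**Lemma 3.7.** *For every vertex $v$ we have $|P(v)|\le g$.*

*Proof.* The members of $P(v)$ that precede $v$ lie in $R_4^B(v)$, so there are at most $w$ of them.

Let $B_v$ be the subgraph of $B$ induced by the vertices $\succeq v$. Every other member $y$ of $P(v)$ is at distance at most three from $v$ in $B_v$. Since $a(y)\prec b(y)\prec v\preceq y$, the vertices $a(y)$ and $b(y)$ are neighbors of $y$ in $B$. Extending an upper walk to $y$ by one step shows that both lie in $R^B_4(v)$.

Let $Y_j$ consist of the members of $P(v)$ at distance exactly $j$ from $v$ in $B_v$. Clearly $|Y_0|\le1$. Fix $j\in\{1,2,3\}$, and contract the ball of radius $j-1$ around $v$ in $B_v$ to a single vertex $z$. This ball is disjoint from $Y_j$ and from $R^B_4(v)$. In the resulting minor of $B$, every $y\in Y_j$ is adjacent to $z$, $a(y)$ and $b(y)$.

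If $h$ members of $Y_j$ had the same pair $\{a(y),b(y)\}$, this minor would contain $K_{3,h}$. Therefore $|Y_j|\le(h-1)\binom w2$, which gives the general bound.

Now let $B$ be planar and $Y_j\neq\emptyset$. The three edges at each $y\in Y_j$ form a simple planar bipartite graph with $3|Y_j|$ edges and at most $|Y_j|+w+1$ vertices. Euler's formula gives $3|Y_j|\le2(|Y_j|+w+1)-4$, so $|Y_j|\le38$. Hence $|P(v)|\le20+1+3\cdot38=135$. ∎

## 4 Edge Coloring with Forbidden Colors

By Lemma 3.6, we need an edge coloring of $M$ in which the edges at $v$ avoid the colors used on $P(v)$. These colors depend on our own earlier choices. We therefore let an adversary choose them.

In the *sweep game* on an ordered multigraph, the vertices are visited in increasing order. On arrival at $p$, the adversary names a set $\Phi(p)$ of at most $g$ colors. We must then give final colors to all edges joining $p$ to earlier vertices. We win if the resulting edge coloring is proper and, for every $p$, no edge at $p$ has a color in $\Phi(p)$.

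**Theorem 4.1.** *Let $w,g\ge1$. Let $M$ be an ordered multigraph with $|R^M_2(u)|\le w$ for all $u$, and let $\varphi$ be a proper edge coloring of $M$ with $q$ colors. There is a polynomial-time strategy that wins the sweep game with a palette of $q+g(4w+7)$ colors.*

We first outline the proof. Edges try to keep their colors under $\varphi$. If the color of an edge $up$ with $u\prec p$ is unusable at $p$, we exchange it for a color in the stock of $u$. The new color may displace another edge at $p$. We handle the earlier neighbors of $p$ in increasing order and allow only edges not yet handled to be displaced, so these chains of displacements end.

The danger is that every color in the stock of $u$ appears on an edge at $p$ that has already been handled. However, a fixed color can be blocked at $u$ in this way at most $w$ times during the whole sweep, and $\varphi$ tells us in advance when. We always spend the colors that have the most blockings still ahead of them.

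*Proof of Theorem 4.1.* The palette consists of three disjoint sets:

- the $q$ colors of $\varphi$;
- $g(2w+3)$ *spare* colors;
- $g(2w+4)$ *reserve* colors.

We call $\varphi(e)$ the *default color* of $e$. When the earlier end of an edge is visited, the edge is declared either *live* or *canceled*. Only canceled edges will receive reserve colors. Every visited vertex $u$ has a *stock* $H(u)$ of exactly $2g(w+1)$ non-reserve colors.

The *level* of a color $\alpha$ at a visited vertex $u$ is the number of unvisited neighbors $p$ of $u$ such that some edge from $p$ to a vertex $u'\prec u$ has default color $\alpha$. Each such $u'$ lies in $R_2^M(u)$ and meets at most one edge of default color $\alpha$. Thus levels are at most $w$. Levels never increase, and spare colors have level zero.

Between visits we maintain two invariants for every visited vertex $u$.

**(I1)** The following colors are pairwise distinct and lie outside $\Phi(u)$: the final colors of the colored live edges at $u$, the default colors of the uncolored live edges at $u$, and the colors of $H(u)$.

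**(I2)** For $1\le j\le w+1$, at most $2g(w+1-j)$ colors of $H(u)$ have level at least $j$ at $u$.

**Visiting a vertex $p$.** Let $u_1\prec\dots\prec u_m$ be the earlier neighbors of $p$, so that $m\le w$. For $1\le i\le m+1$, let $A_i$ be the set of default colors of all edges joining $p$ to $u_1,\dots,u_{i-1}$. Put $Z_1=\Phi(p)$. During the visit, levels are computed with $p$ still regarded as unvisited. For $i=1,\dots,m$, *round $i$* consists of three steps.

1. Let $Y_i$ be the set of live edges between $p$ and $u_i$ whose default colors lie in $Z_i$. All other live edges between $p$ and $u_i$ receive their default colors.
2. Call a color of $H(u_i)$ *available* if it lies outside $A_i\cup Z_i$. Let $N_i$ consist of $|Y_i|$ available colors whose levels at $u_i$ are as high as possible. Assign these colors bijectively to $Y_i$.
3. Replace $H(u_i)$ by $(H(u_i)\setminus N_i)\cup\varphi(Y_i)$. Put $Z_{i+1}=(Z_i\setminus\varphi(Y_i))\cup N_i$.

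After the last round, write $A=A_{m+1}$ and $Z=Z_{m+1}$, and finish the visit as follows.

4. Cancel each edge from $p$ to a later vertex whose default color lies in $Z$. Declare the other edges from $p$ to later vertices live. Let $H(p)$ be any $2g(w+1)$ spare colors outside $Z$.
5. Color the canceled edges $u_ip$ one at a time. Give each a reserve color that is outside $\Phi(u_i)\cup\Phi(p)$ and is not yet used at $u_i$ or at $p$.

We prove three claims about this visit, assuming that the invariants hold before it.

**Claim 4.2.** *All five steps can be carried out. Moreover, $|Y_i|\le g$ and $|Z_i|\le g$ throughout.*

*Proof.* The edges of $Y_i$ have distinct default colors, all in $Z_i$. Hence $|Y_i|\le|Z_i|$ and $|Z_{i+1}|\le|Z_i|$. Since $|Z_1|\le g$, the size bounds follow.

Every color of $A_i$ has level at least one at $u_i$, as $p$ witnesses. By (I2), at most $2gw$ colors of $H(u_i)$ lie in $A_i$. At most $g$ more lie in $Z_i$. So at least $2g(w+1)-2gw-g=g$ colors are available, and Step 2 is possible.

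Step 4 is possible because there are $2g(w+1)+g$ spare colors and $|Z|\le g$. Since $\varphi$ is proper, this step cancels at most $g$ edges.

Consequently every vertex meets at most $g(w+1)$ canceled edges: at most $g$ canceled during its own visit, and at most $g$ for each earlier neighbor. An edge in Step 5 must therefore avoid fewer than $2g+2g(w+1)=g(2w+4)$ reserve colors. ∎

**Claim 4.3.** *Invariant (I1) holds after the visit.*

*Proof.* At $u_i$, round $i$ only exchanges colors between the stock and the edges of $Y_i$. So the list of colors in (I1) is merely permuted. Nothing changes at the other previously visited vertices.

It remains to consider $p$. The colors assigned in round $i$ are pairwise distinct, by (I1) at $u_i$. They also lie outside $A_i\cup Z_i$. For the colors of $N_i$ this is the definition of availability. A retained default color is outside $Z_i$ by Step 1, and outside $A_i$ because $\varphi$ is proper.

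Since $\varphi(Y_i)\subseteq A_{i+1}$, the set $A_{i+1}\cup Z_{i+1}$ contains $A_i\cup Z_i$. It also contains all colors assigned in round $i$. As $A_1\cup Z_1=\Phi(p)$, induction on $i$ shows two things. The colors assigned in all rounds are pairwise distinct and avoid $\Phi(p)$. Furthermore, these colors and $\Phi(p)$ are contained in $A\cup Z$.

The live edges from $p$ to later vertices have pairwise distinct default colors. These lie outside $A$ because $\varphi$ is proper, and outside $Z$ by Step 4. Finally, $H(p)$ avoids $Z$ and contains no color of $\varphi$. This proves (I1) at $p$. ∎

**Claim 4.4.** *Invariant (I2) holds after the visit.*

*Proof.* It holds at $p$, whose stock consists of spare colors. At a previously visited vertex not adjacent to $p$, neither the stock nor the levels change.

Consider $u_i$. When $p$ becomes visited, the level at $u_i$ of each color of $A_i$ drops by one, and all other levels at $u_i$ are unchanged. The case $j=w+1$ is trivial, so fix $j\le w$.

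Suppose first that every color of $N_i$ had level at least $j$. Then $|Y_i|$ colors of level at least $j$ left the stock, and only $|Y_i|$ colors entered it. The number of stock colors of level at least $j$ has not increased.

Suppose instead that some color of $N_i$ had level below $j$. By the rule in Step 2, every available color of level at least $j$ belongs to $N_i$. So a color of the new stock whose new level is at least $j$ is of one of three kinds.

- It belongs to $\varphi(Y_i)$. There are at most $g$ such colors.
- It belongs to $Z_i$. There are at most $g$ such colors.
- It belongs to the old stock and to $A_i$. Then its old level was at least $j+1$, so by (I2) there are at most $2g(w-j)$ such colors.

The total is at most $2g(w+1-j)$. ∎

By the three claims, the strategy can be followed to the end. At that point (I1) says that the live edges at each vertex $u$ have distinct colors outside $\Phi(u)$. Step 5 guarantees the same for the canceled edges, which use a disjoint set of colors. So we win. Every step takes polynomial time, and the palette has $q+g(4w+7)$ colors. ∎

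Theorem 4.1 is of interest even against a non-adaptive adversary. It then becomes a statement about avoiding prescribed colors, of the kind studied by Edwards et al. [9]. Proposition 2.2 with $r=2$ allows $w=10$ for planar multigraphs, which gives the following.

**Corollary 4.5.** *Let $M$ be a planar multigraph. Forbid at each vertex at most $g$ colors from a palette of $\chi'(M)+47g$ colors. Then $M$ has a proper edge coloring from this palette in which no edge has a color forbidden at one of its ends.*

## 5 Chromatic Number

We now combine the two previous sections. The first theorem does not depend on Proposition 2.1.

**Theorem 5.1.** *Let $G$ be the conflict graph of a clique system on a $K_{3,h}$-minor-free graph $B$, and let $M$ be the multigraph of Definition 3.1. Put $c=g(4w+7)+w+1$, with $w$ and $g$ as in Section 3. Any proper edge coloring of $M$ with $q$ colors can be turned, in polynomial time, into a proper coloring of $G$ with at most $q+c$ colors. In particular,*
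$$\chi'(M)\le\chi(G)\le\chi'(M)+c .$$
*Here $c=O(h^4)$, and $c=11766$ if $B$ is planar.*

*Proof.* The order, the multigraph and the sets $P(v)$ can be computed in polynomial time. By Lemma 3.4, Theorem 4.1 applies to $M$.

Play the sweep game, and on arrival at $v$ let $\Phi(v)$ be the set of final colors of the edges in $P(v)$. This is a legal move. Each $y\in P(v)$ was colored during the visit to $b(y)\prec v$, and $|P(v)|\le g$ by Lemma 3.7. We obtain a coloring of $V_1=E(M)$ with at most $q+g(4w+7)$ colors.

Let $x,y\in V_1$ be adjacent in $G$. If they share an end in $M$, their colors differ because the edge coloring is proper. Otherwise, by Lemma 3.6, we may assume that $y\in P(v)$ for an end $v$ of $x$. The color of $y$ then lies in $\Phi(v)$, and the color of $x$ does not. Hence $G[V_1]$ is properly colored.

Color $G[V_0]$ with $w+1$ new colors, using Lemma 3.3. The lower bound on $\chi(G)$ is Observation 3.2. For planar $B$ we have $c=135\cdot87+21=11766$. ∎

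**Theorem 5.2.** *In the setting of Theorem 5.1, a proper coloring of $G$ with at most $\chi_f(G)+c+1$ colors can be computed in polynomial time.*

*Proof.* By Observation 3.2, the edges at a vertex of $M$ form a clique of $G$. So $\Delta(M)\le\chi_f(G)$.

An independent set of $G$ meets $E(M)$ in a matching. For an odd set $W$ with $|W|\ge3$, it therefore contains at most $(|W|-1)/2$ edges of $M[W]$. Summing the covering constraints of these edges in an optimal fractional coloring gives
$$|E(M[W])|\le\chi_f(G)\,(|W|-1)/2 .$$
Thus $\Gamma(M)\le\chi_f(G)$.

Proposition 2.1 now colors the edges of $M$ in polynomial time with at most $\chi_f(G)+1$ colors. Apply Theorem 5.1. ∎

Theorem 1.1 is the planar case of Theorem 5.2, applied to the two clique systems described after Definition 2.3.

Other edge-coloring algorithms can be substituted for Proposition 2.1. For example, the algorithm of Sanders and Steurer [21] yields a coloring of $G$ with $\chi(G)+O(\sqrt{\chi(G)})$ colors for fixed $h$. So an asymptotic approximation scheme follows without the Goldberg–Seymour theorem.

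We finish with two bounds in terms of cliques.

**Corollary 5.3.** *In the setting of Theorem 5.1, let $k$ be the width of the clique system. Then*
$$\chi(G)\le\max\{\omega(G),\,5k/4\}+c+1\qquad\text{and}\qquad\chi(G)\le\lfloor3k/2\rfloor+c .$$
*In particular, $\chi(G)\le5\omega(G)/4+c+1$.*

*Proof.* We have $\Delta(M)\le k\le\omega(G)$. The edges spanned by three vertices of $M$ pairwise share an end, so there are at most $\omega(G)$ of them. For $|W|\ge5$,
$$\frac{2|E(M[W])|}{|W|-1}\le\frac{k|W|}{|W|-1}\le\frac{5k}4 .$$
The first bound follows from Proposition 2.1 and Theorem 5.1. The second follows from Theorem 5.1 and Shannon's theorem $\chi'(M)\le\lfloor3\Delta(M)/2\rfloor$ [22]. ∎

The coefficient $5/4$ cannot be lowered. Replace each edge of a 5-cycle by $t$ parallel edges, and take the line graph. This is a map graph with $5t$ vertices, independence number two and clique number $2t$. So it needs at least $5\omega/4$ colors.

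For squares of planar graphs, the second bound is weaker than the result of [24] when $\Delta$ is large. For squares of $K_{3,h}$-minor-free graphs, it replaces the $o(\Delta)$ term of [13] by a constant in the case of ordinary coloring. With $V=V(B)$ and $C_p=\Sigma(p)\cup\{p\}$, it also proves the first of the three inequalities in Conjecture 1.1 of [2], on $\Sigma$-colorings of planar graphs.

## 6 Conclusion

We reduced the coloring of map graphs and of squares of planar graphs to the edge coloring of multigraphs, at a constant additive cost. As a result, their chromatic number is within a constant of the fractional chromatic number and can be approximated within a constant in polynomial time. Several questions remain open.

- What is the largest value of $\chi(G)-\lceil\chi_f(G)\rceil$ over map graphs? We did not optimize our constant and expect the true value to be small.
- Is the list chromatic number of a map graph at most $\chi_f(G)+O(1)$? Our repair procedure starts from a coloring with a common palette, so it does not apply.
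- Does an additive approximation exist for squares of graphs in every proper minor-closed class? Once $K_{3,h}$ minors are allowed for all $h$, Lemma 3.7 fails, and the multigraph would have to be replaced by a hypergraph.
- Can the guarantee of Theorem 1.1 be achieved in time near-linear in the size of $B$?

## References

[1] G. Agnarsson and M. M. Halldórsson. Coloring powers of planar graphs. *SIAM J. Discrete Math.* 16, 2003.

[2] O. Amini, L. Esperet and J. van den Heuvel. A unified approach to distance-two colouring of graphs on surfaces. *Combinatorica* 33, 2013. arXiv:0812.1345.

[3] O. V. Borodin. Solution of the Ringel problem on vertex-face coloring of planar graphs and coloring of 1-planar graphs. *Metody Diskret. Analiz.* 41, 1984.

[4] G. Chen, Y. Hao, X. Yu and W. Zang. A short proof of the Goldberg–Seymour conjecture. arXiv:2407.09403, 2024.

[5] G. Chen, G. Jing and W. Zang. Proof of the Goldberg–Seymour conjecture on edge-colorings of multigraphs. *J. Comb. Optim.*, 2025. arXiv:1901.10316.

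[6] Z.-Z. Chen. Approximation algorithms for independent sets in map graphs. *J. Algorithms* 41, 2001.

[7] Z.-Z. Chen, M. Grigni and C. H. Papadimitriou. Map graphs. *J. ACM* 49, 2002.

[8] E. D. Demaine, F. V. Fomin, M. Hajiaghayi and D. M. Thilikos. Fixed-parameter algorithms for $(k,r)$-center in planar graphs and map graphs. *ACM Trans. Algorithms* 1, 2005.

[9] K. Edwards, A. Girão, J. van den Heuvel, R. J. Kang, G. J. Puleo and J.-S. Sereni. Extension from precoloured sets of edges. *Electron. J. Combin.* 25, 2018.

[10] F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh and M. Zehavi. Decomposition of map graphs with applications. *ICALP*, 2019. arXiv:1903.01291.

[11] F. V. Fomin, D. Lokshtanov and S. Saurabh. Bidimensionality and geometric graphs. *SODA*, 2012.

[12] M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1, 1976.

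[13] F. Havet, J. van den Heuvel, C. McDiarmid and B. Reed. List colouring squares of planar graphs. arXiv:0807.3233.

[14] J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich and S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. *European J. Combin.* 66, 2017. arXiv:1602.09052.

[15] J. Kahn. Asymptotics of the list-chromatic index for multigraphs. *Random Structures Algorithms* 17, 2000.

[16] H. A. Kierstead and D. Yang. Orderings on graphs and game coloring number. *Order* 20, 2003.

[17] M. Molloy and M. R. Salavatipour. A bound on the chromatic number of the square of a planar graph. *J. Combin. Theory Ser. B* 94, 2005.

[18] O. Ore and M. D. Plummer. Cyclic coloration of plane graphs. In *Recent Progress in Combinatorics*, Academic Press, 1969.

[19] N. Robertson, D. P. Sanders, P. Seymour and R. Thomas. Efficiently four-coloring planar graphs. *STOC*, 1996.

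[20] D. P. Sanders and Y. Zhao. A new bound on the cyclic chromatic number. *J. Combin. Theory Ser. B* 83, 2001.

[21] P. Sanders and D. Steurer. An asymptotic approximation scheme for multigraph edge coloring. *ACM Trans. Algorithms* 4, 2008.

[22] C. E. Shannon. A theorem on coloring the lines of a network. *J. Math. Phys.* 28, 1949.

[23] G. Wegner. Graphs with given diameter and a coloring problem. Technical report, University of Dortmund, 1977.

[24] A proof of Wegner's conjecture for sufficiently large maximum degree. Preprint, arXiv:2612.15150, 2026.
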